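\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Standing assumption}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand\Ss{\mathbb{S}^1}
\newcommand\mcm{\mathcal{M}}
\newcommand\mcc{\mathcal{C}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ol{\overline}
\newcommand\wh{\widehat}
\let\phi\varphi
\let\epsilon\varepsilon

\title{Markov Quasi-Affinity of Weakly Isomorphic Systems}
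\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Markov operators enter ergodic theory as the operator form of joinings. A joining $\lambda$ of two measure-preserving systems $(X,\mu,T)$ and $(Y,\nu,S)$ determines an operator $J\colon L^2(X)\to L^2(Y)$ through
\[
\int_Y Jf\cdot\ol g\dd\nu=\int_{X\times Y}f(x)\ol{g(y)}\dd\lambda(x,y).
\]
This operator is positive and intertwines $T$ with $S$, and it is unitary exactly when $\lambda$ is the graph of an isomorphism. Asking less of $J$ leads to weaker ways of identifying two systems.

The oldest of these is due to Sinai \cite{Sinai}, who called two systems \emph{weakly isomorphic} if each is a factor of the other. Polit \cite{Polit} showed that such systems need not be isomorphic. Mixing examples were given by Rudolph \cite{Rudolph}, examples among extensions of rotations by Lema\'nczyk \cite{Lem}, smooth ones by Kwiatkowski, Lema\'nczyk and Rudolph \cite{KLR}, and K-automorphisms by Hoffman \cite{Hoffman}.

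A second notion was introduced by Vershik \cite{Vershik}. Two systems are \emph{Markov quasi-similar} if there are intertwining Markov operators with dense range in both directions. Equivalently, among the intertwining Markov operators from $L^2(X)$ to $L^2(Y)$, one is injective and one has dense range. If a single operator has both properties, the systems are \emph{Markov quasi-affine}. Weak isomorphism and quasi-affinity each imply quasi-similarity. Answering a question of Vershik, Fr\k{a}czek and Lema\'nczyk \cite{FL} constructed ergodic systems which are quasi-similar but not weakly isomorphic.

At the end of their paper, Fr\k{a}czek and Lema\'nczyk raise the problem of how quasi-affinity fits among these notions. If quasi-similarity implies quasi-affinity, then weakly isomorphic systems must be quasi-affine, and this was not known even for the standard examples. They ask:
\begin{quote}
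Are examples of weakly isomorphic non-isomorphic automorphisms from [12], [13] or [22] Markov quasi-affine?
\end{quote}
The reference numbers are those of \cite{FL}. Our main result answers this question for all weakly isomorphic systems at once; see Theorem~\ref{thm:main}.

\begin{theorem*}[Quasi-affinity of weakly isomorphic systems]
Any two weakly isomorphic measure-preserving systems are Markov quasi-affine. The quasi-affinity can be chosen to be a convex combination of three graph joinings, and to be injective with dense range on $L^p$ for every $1\le p<\infty$.
\end{theorem*}

Thus the Cantor--Bernstein property, which fails for isomorphism, is restored once the conclusion is relaxed to quasi-affinity. The difficulty is that Markov operators can only be combined with positive coefficients. The usual Cantor--Bernstein argument in Hilbert space cuts $L^2(X)$ into orthogonal pieces and uses a different map on each of them, and this destroys positivity. We use instead a balanced average, chosen so that any vector in its kernel or cokernel produces an eigenfunction with a prescribed eigenvalue. The balance is essential: among the convex combinations of the two obvious graph joinings, only the midpoint can be a quasi-affinity; see Proposition~\ref{prop:two_terms}.

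We do not decide whether quasi-similarity implies quasi-affinity for arbitrary systems. We do prove this implication in two further settings. The first shows that the two notions agree after passing to infinite Cartesian powers; see Theorem~\ref{thm:powers}.

\begin{theorem*}[Infinite powers]
If $X$ and $Y$ are Markov quasi-similar, then $X^\N$ and $Y^\N$ are Markov quasi-affine.
\end{theorem*}

The second concerns ergodic systems of order $2$, also called Conze--Lesigne systems, which are the inverse limits of ergodic $2$-step nilsystems. Such a system is an extension of its Kronecker factor by a cocycle $\rho$ with values in a compact abelian group. Here we obtain a complete invariant; see Theorem~\ref{thm:order_two}.

\begin{theorem*}[Systems of order $2$]
For two ergodic systems of order $2$, Markov quasi-similarity and Markov quasi-affinity are equivalent. They hold if and only if the systems have the same eigenvalues and the characters of their cocycles define the same classes modulo coboundaries and constants.
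\end{theorem*}

As a consequence, the converse of the main theorem fails already for nilsystems. In Example~\ref{eg:free} we give continuum many ergodic translations of one $6$-dimensional nilmanifold which are pairwise quasi-affine, although none is a factor of another.

Two ideas in the last part come from earlier work. Summing countably many joinings of compact abelian group extensions, and studying the sum one character at a time, is the method of \cite{FL}. The example is modeled on the almost inner automorphisms which Gordon and Wilson \cite{GW} used to construct isospectral nilmanifolds.

The paper has the following plan. Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:weak} proves the main theorem, Section~\ref{sec:powers} treats infinite powers, and Section~\ref{sec:order_two} treats systems of order $2$. The last three sections are independent of each other.

\section{Preliminaries on Markov operators}
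\label{sec:prelim}

This section lists the standard facts that we use. Proofs can be found in \cite[Chapter 13]{EFHN} and \cite[Chapter 6]{Glasner}.

\begin{assumption}
A system $(X,\mu,T)$ is an invertible measure-preserving transformation of a standard probability space. Ergodicity is assumed only in Section~\ref{sec:order_two}.
\end{assumption}

\subsection{Markov operators and joinings}

An operator $J\colon L^2(X)\to L^2(Y)$ is \emph{Markov} if it is positive, $J1=1$ and $J^*1=1$. Both $J$ and $J^*$ then act as contractions on $L^p$ for $1\le p\le\infty$, and they remain adjoint to each other for the pairing of $L^p$ with $L^{p'}$.

We write $\mcm(X,Y)$ for the set of Markov operators satisfying $J(f\circ T)=(Jf)\circ S$. The formula at the start of the introduction is an affine bijection between joinings and elements of $\mcm(X,Y)$. Intertwining Markov operators are stable under composition, tensor products and countable convex combinations, and the adjoint maps $\mcm(X,Y)$ onto $\mcm(Y,X)$. If $X$ and $Y$ are ergodic, almost every ergodic component of a joining is a joining.

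For a measure-preserving map $\pi\colon X\to Y$, let $U_\pi g:=g\circ\pi$. This is an isometry, so $U_\pi^*U_\pi=I$. If $\pi$ is a factor map, then $U_\pi\in\mcm(Y,X)$ and $U_\pi^*\in\mcm(X,Y)$ both correspond to the graph joining of $\pi$. The kernel of $U_\pi^*$ is trivial if and only if $\pi$ is an isomorphism.

\subsection{Quasi-similarity and quasi-affinity}

\begin{definition}
An operator in $\mcm(X,Y)$ is a \emph{quasi-affinity} if it is injective on $L^2(X)$ and has dense range in $L^2(Y)$. The systems $X$ and $Y$ are \emph{Markov quasi-affine} if $\mcm(X,Y)$ contains a quasi-affinity. They are \emph{Markov quasi-similar} if both $\mcm(X,Y)$ and $\mcm(Y,X)$ contain an operator with dense range.
\end{definition}

We often drop the word Markov. Since $J$ has dense range exactly when $J^*$ is injective, quasi-affine systems are quasi-similar.

\section{Quasi-affinity of weakly isomorphic systems}
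\label{sec:weak}

Throughout this section, $\pi\colon X\to Y$ and $\phi\colon Y\to X$ are factor maps. We set
\[
V:=U_\pi U_\phi=U_{\phi\circ\pi},\qquad W:=U_\phi U_\pi=U_{\pi\circ\phi}.
\]
These are isometries of $L^2(X)$ and $L^2(Y)$ respectively. Since $U_\phi V=WU_\phi$ and $U_\pi W=VU_\pi$, they have the same set $\Sigma$ of eigenvalues. Eigenvectors of an isometry with distinct eigenvalues are orthogonal, so $\Sigma$ is a countable subset of the unit circle. It is closed under complex conjugation.

\begin{theorem}[Quasi-affinity of weakly isomorphic systems]
\label{thm:main}
For $0\le c\le1$, let
\[
J_c:=\frac{1}{2+2c}\left(U_\pi^*+2c\,U_\phi+U_\phi V\right)\in\mcm(X,Y),
\qquad
\zeta_c:=-c+i\sqrt{1-c^2}.
\]
Then $J_c$ is a quasi-affinity if and only if $\zeta_c\notin\Sigma$. In this case, $J_c\colon L^p(X)\to L^p(Y)$ is injective with dense range for every $1\le p<\infty$. In particular, $J_c$ is a quasi-affinity for all but countably many $c$.
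\end{theorem}

The three terms of $J_c$ correspond to the graph joinings of $\pi$, of $\phi$, and of $\phi\circ\pi\circ\phi$.

\subsection{Proof strategy}

The set $\mcm(X,Y)$ contains the injective operator $U_\phi$ and the surjective operator $U_\pi^*$. As a model for this pair, let $D$ be the unilateral shift and take $D\oplus I$ and $I\oplus D^*$. An unbalanced convex combination of these has a kernel on the second summand or a cokernel on the first. At the midpoint we get $\frac12(I+D)\oplus\frac12(I+D^*)$, which is injective with dense range because the polynomial $1+t$ has its zero on the unit circle.

In general $V$ also has a unitary part, on which $-1$ may be an eigenvalue. We therefore need a family of polynomials with non-negative coefficients whose zeros move along the unit circle. The simplest such family is $t^2+2ct+1$, and it leads to the operators $J_c$.

\subsection{Eigenvalues of the adjoint}

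The following standard observation lets us work directly in $L^1$.

\begin{lemma}
\label{lem:eigenvalues}
If $|\zeta|=1$ and $\zeta\notin\Sigma$, then $V^*-\zeta$ is injective on $L^1(X)$ and $W^*-\zeta$ is injective on $L^1(Y)$.
\end{lemma}

\begin{proof}
Suppose that $V^*f=\zeta f$ with $0\ne f\in L^1(X)$. Let $E:=\{f\ne0\}$, and let $g$ be equal to $f/|f|$ on $E$ and to $0$ elsewhere. Then
\[
\int_X f\cdot\ol{Vg}\dd\mu=\int_X V^*f\cdot\ol g\dd\mu=\zeta\int_X|f|\dd\mu .
\]
Since $|Vg|\le1$, this forces $Vg=\ol\zeta g$ almost everywhere on $E$. As $\|Vg\|_2=\|g\|_2$, the function $Vg$ vanishes outside $E$. Thus $Vg=\ol\zeta g$, and so $\zeta\in\Sigma$. The argument for $W$ is the same.
\end{proof}

\subsection{The case of two joinings}

We first determine what can be done with the graphs of $\pi$ and $\phi$ alone.

\begin{proposition}
\label{prop:two_terms}
Suppose that neither $\pi$ nor $\phi$ is an isomorphism, and let $0\le t\le1$. Then $J:=tU_\phi+(1-t)U_\pi^*$ is a quasi-affinity if and only if $t=1/2$ and $-1\notin\Sigma$.
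\end{proposition}

\begin{proof}
Let $t<1/2$ and $s:=t/(1-t)<1$. Since $U_\pi^*V=U_\phi$, we have $J=(1-t)U_\pi^*(I+sV)$. The operator $I+sV$ is invertible and $U_\pi^*$ has a non-trivial kernel, so $J$ is not injective.

If $t>1/2$, then in the same way $J^*=tU_\phi^*(I+sW)$ with $s:=(1-t)/t<1$. Hence $J^*$ is not injective.

Now let $t=1/2$. Then $2J=U_\pi^*(I+V)$, so $J$ is not injective if $-1\in\Sigma$. If $-1\notin\Sigma$, the identities
\[
2U_\phi^*J=I+V^*,\qquad 2U_\pi^*J^*=I+W^*
\]
and Lemma~\ref{lem:eigenvalues} show that $J$ and $J^*$ are injective.
\end{proof}

The eigenvalue $-1$ does occur. For instance, one can multiply $X$ and $Y$ by the same circle rotation, and let $\pi$ act on the circle as the identity and $\phi$ as a half turn. This is why Theorem~\ref{thm:main} uses a third joining.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
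The operator $J_c$ is a convex combination of elements of $\mcm(X,Y)$, so it belongs to $\mcm(X,Y)$. Let
\[
q(t):=t^2+2ct+1=(t-\zeta_c)(t-\ol{\zeta_c}).
\]
Using $U_\phi^*U_\pi^*=V^*$ and $U_\phi^*U_\phi=I$, we get $(2+2c)\,U_\phi^*J_c=V^*+2c+V$. Since $V^*V=I$, it follows that
\begin{equation}
\label{eq:kernel}
(2+2c)\,V^*U_\phi^*J_c=q(V^*).
\end{equation}
Next, we have
\[
(2+2c)J_c^*=U_\pi+2c\,U_\phi^*+U_\phi^*U_\pi^*U_\phi^*.
\]
Using $U_\pi^*U_\pi=I$ and $U_\pi^*U_\phi^*=W^*$, we obtain
\begin{equation}
\label{eq:cokernel}
(2+2c)\,U_\pi^*J_c^*=q(W^*).
\end{equation}
By continuity, both identities hold on $L^1$.

Suppose that $\zeta_c\notin\Sigma$. Then also $\ol{\zeta_c}\notin\Sigma$, so $q(V^*)$ and $q(W^*)$ are injective on $L^1$ by Lemma~\ref{lem:eigenvalues}. By \eqref{eq:kernel} and \eqref{eq:cokernel}, $J_c$ is injective on $L^1(X)$ and $J_c^*$ is injective on $L^1(Y)$. Let $1\le p<\infty$. Then $J_c$ is injective on $L^p(X)\subseteq L^1(X)$. Any $g\in L^{p'}(Y)$ which annihilates $J_cL^p(X)$ satisfies $J_c^*g=0$, and hence is zero. So the range of $J_c$ is dense in $L^p(Y)$.

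Conversely, suppose that $Vf=\zeta_cf$ with $0\ne f\in L^2(X)$. Then $U_\pi^*f=\ol{\zeta_c}\,U_\pi^*Vf=\ol{\zeta_c}\,U_\phi f$, and so
\[
(2+2c)J_cf=(\ol{\zeta_c}+2c+\zeta_c)\,U_\phi f=0.
\]
Finally, $\Sigma$ is countable and $c\mapsto\zeta_c$ is injective, which gives the last claim.
\end{proof}

\begin{remark}
The transformations $T$ and $S$ were used only to check that $J_c$ intertwines them. The theorem therefore holds for measure-preserving actions of an arbitrary group.
\end{remark}

\section{Infinite Cartesian powers}
\label{sec:powers}

We write $X^\N$ for the product of countably many independent copies of the system $X$.

\begin{theorem}[Infinite powers]
\label{thm:powers}
If $X$ and $Y$ are Markov quasi-similar, then $X^\N$ and $Y^\N$ are Markov quasi-affine.
\end{theorem}

In particular, the two notions coincide for systems which are isomorphic to their own infinite powers. The proof builds the quasi-affinity as a series, each term of which uses coordinates that no earlier term has touched.

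\begin{proof}
Fix $A,B\in\mcm(X,Y)$ with $A$ injective and $B$ of dense range. Markov operators preserve the spaces $L^2_0$ of functions with integral zero. Hence $A^*$ maps $L^2_0(Y)$ onto a dense subspace of $L^2_0(X)$, and $B$ maps $L^2_0(X)$ onto a dense subspace of $L^2_0(Y)$.

For a finite set $F\subseteq\N$, let $H_F\subseteq L^2(X^\N)$ be the tensor product of the copies of $L^2_0(X)$ in the coordinates belonging to $F$. Thus $H_\emptyset$ consists of the constants, and $L^2(X^\N)=\bigoplus_FH_F$. Define $H'_F\subseteq L^2(Y^\N)$ in the same way.

Let $F,F'\subseteq\N$ be finite sets of equal size, and let $D\in\{A,B\}$. We define $D_{F,F'}\in\mcm(X^\N,Y^\N)$ by taking the conditional expectation onto the coordinates in $F$, applying $D^{\otimes|F|}$, and placing the result in the coordinates in $F'$, in increasing order. These operators have the following properties.
\begin{enumerate}[(a)]
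\item $D_{F,F'}$ vanishes on $H_E$ unless $E\subseteq F$, and $D_{F,F'}^*$ vanishes on $H'_E$ unless $E\subseteq F'$.
\item $A_{F,F'}^*H'_{F'}$ is dense in $H_F$, and $B_{F,F'}H_F$ is dense in $H'_{F'}$.
\end{enumerate}

Choose a countable dense subset in each of the spaces $H_F$ and $H'_F$ with $F\ne\emptyset$. List all these vectors in a sequence $(h_n)_{n\ge1}$ in which each appears infinitely often, with the vectors of $L^2(X^\N)$ at odd indices and those of $L^2(Y^\N)$ at even indices.

We choose operators $D_n$ of the above form and vectors $e_n$ inductively. Suppose that $n$ is odd and $h_n\in H_F$. Take a set $F'$ of size $|F|$ which is disjoint from all sets used in $D_1,\dots,D_{n-1}$, and let $D_n:=A_{F,F'}$. By (a) and (b), there is $e_n\in H'_{F'}$ with
\[
\|D_n^*e_n-h_n\|<1/n,\qquad D_m^*e_n=0\quad\text{for }m<n.
\]
Suppose that $n$ is even and $h_n\in H'_{F'}$. Take a set $F$ of size $|F'|$ which is disjoint from all sets used so far, and let $D_n:=B_{F,F'}$. Then there is $e_n\in H_F$ with
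\[
\|D_ne_n-h_n\|<1/n,\qquad D_me_n=0\quad\text{for }m<n.
\]

Define $\epsilon_1:=1$ and $\epsilon_{n+1}:=\epsilon_n/(2n(1+\|e_n\|))$, and let $J:=\sum_n\epsilon_nD_n$. Since $\epsilon_{n+1}\le\epsilon_n/2$, we have
\[
\|e_n\|\sum_{m>n}\epsilon_m\le2\epsilon_{n+1}\|e_n\|\le\epsilon_n/n .
\]
Therefore $\|J^*(e_n/\epsilon_n)-h_n\|\le2/n$ for odd $n$, and $\|J(e_n/\epsilon_n)-h_n\|\le2/n$ for even $n$. Every listed vector appears infinitely often, and the constants lie in the ranges of $J$ and $J^*$. So both ranges are dense, and $J/\sum_n\epsilon_n$ is a quasi-affinity.
\end{proof}

\section{Systems of order 2}
\label{sec:order_two}

In this section all systems are ergodic. We first describe how translations act on the cocycle of a system of order $2$. We then prove the classification and give the example announced in the introduction.

\subsection{The cocycles of a system of order 2}

We use the following facts from \cite[Chapters 11, 13 and 16]{HK}. An ergodic system $X$ of order $2$ is an inverse limit of ergodic $2$-step nilsystems $X_n$. Each $X_n$ can be written as the translation by $\tau$ on $G/\Gamma$, where $G$ is generated by $\tau$ and its identity component $G^o$. With $G_2:=[G,G]$, the Kronecker factor of $X_n$ is then $Z_n=G/G_2\Gamma$, and $X_n$ is an extension of $Z_n$ by the compact abelian group $K_n=G_2/(G_2\cap\Gamma)$.

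This structure passes to the limit; see \cite[Proposition 5.4]{VdE} and its proof. The system $X$ is an extension of its Kronecker factor $Z=\varprojlim Z_n$ by $K=\varprojlim K_n$, and the factor maps $X\to X_n$ are equivariant with respect to the projections $K\to K_n$. We may thus write
\[
X=Z\times K,\qquad T(z,k)=(z+\alpha,\,k+\rho(z)).
\]
For $\chi\in\wh K$, let $\rho_\chi:=\chi\circ\rho$, and let $H_\chi$ be the space of functions $a(z)\chi(k)$ with $a\in L^2(Z)$. Then $L^2(X)=\bigoplus_\chi H_\chi$.

For measurable $u,v\colon Z\to\Ss$, we write $u\sim v$ if $u(z)/v(z)=h(z+\alpha)/h(z)$ almost everywhere for some measurable $h\colon Z\to\Ss$. We write $[u]=[v]$ if $u\sim\kappa v$ for some constant $\kappa\in\Ss$. The classes $[u]$ form a group under multiplication.

Part (ii) of the next lemma is the classical Conze--Lesigne equation. We include its proof because we need the value of the constant.

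\begin{lemma}
\label{lem:cocycles}
Let $\chi\in\wh K$ be non-trivial.
\begin{enumerate}[(i)]
\item $[\rho_\chi]\ne[1]$.
\item For every $t\in Z$, there is $\kappa\in\Ss$ with $\rho_\chi(\cdot+t)\sim\kappa\rho_\chi$.
\item For every $\kappa\in\Ss$, there is $t\in Z$ with $\rho_\chi(\cdot+t)\sim\kappa\rho_\chi$.
\item $\chi$ has infinite order.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), if $\rho_\chi(z)=\kappa h(z+\alpha)/h(z)$, then $\ol{h(z)}\chi(k)$ is an eigenfunction orthogonal to $L^2(Z)$. This is impossible, as $Z$ is the Kronecker factor.

The character $\chi$ factors through some $K_n$. Write $X_n=G/\Gamma$ as above, and view $\chi$ as a character of the central subgroup $G_2$ which is trivial on $G_2\cap\Gamma$. Choose a measurable $F\colon X_n\to\Ss$ with $F(ux)=\chi(u)F(x)$ for $u\in G_2$. Then $F(\tau x)=v(z)F(x)$ for a function $v$ on $Z_n$, where $z$ is the image of $x$. The lift of $F$ to $X$ lies in $H_\chi$, so the lift of $v$ to $Z$ satisfies $v\sim\rho_\chi$.

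Let $g\in G$, with image $\bar g\in Z_n$. As $G_2$ is central, $F(gx)=b(z)F(x)$ for some $b\colon Z_n\to\Ss$. Evaluating $F$ at $g\tau x=[g,\tau]\tau gx$ gives
\[
b(z+\alpha)\,v(z)=\chi([g,\tau])\,v(z+\bar g)\,b(z).
\]
Hence, for every $t\in Z$ which projects to $\bar g$,
\begin{equation}
\label{eq:constant}
\rho_\chi(\cdot+t)\sim\ol{\chi([g,\tau])}\,\rho_\chi .
\end{equation}
This proves (ii).

The map $g\mapsto\chi([g,\tau])$ is a continuous homomorphism which is trivial at $\tau$. Its image is therefore the image of $G^o$, so it is either trivial or all of $\Ss$. In the second case, (iii) follows from \eqref{eq:constant}, and (iv) holds because $\chi$ takes infinitely many values.

Suppose that the image is trivial. For $\gamma\in\Gamma$, the character $g\mapsto\chi([g,\gamma])$ of $G$ is trivial on $G_2$, on $\Gamma$ and at $\tau$. It descends to a character of $Z_n$ which is trivial on a dense subgroup, so it is trivial. It follows that, for every $g'\in G$, the character $g\mapsto\chi([g,g'])$ is trivial on $G_2$, on $\Gamma$ and at $\tau$. By the same argument it is trivial. Thus $\chi$ is trivial on $G_2$, a contradiction.
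\end{proof}

We associate with $X$ the group
\[
\mcc(X):=\{[\rho_\chi]:\chi\in\wh K\}.
\]
By (i), the map $\chi\mapsto[\rho_\chi]$ is an isomorphism from $\wh K$ onto $\mcc(X)$. The rotation $(Z,\alpha)$ is determined by the eigenvalues of $X$, and the factor map onto it is unique up to a translation. By (ii), such a translation does not change $\mcc(X)$. We can therefore compare the groups $\mcc(X)$ and $\mcc(Y)$ whenever $X$ and $Y$ have the same eigenvalues.

\subsection{Proof of the classification}

\begin{theorem}[Systems of order $2$]
\label{thm:order_two}
Let $X$ and $Y$ be ergodic systems of order $2$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ and $Y$ are Markov quasi-affine.
\item $X$ and $Y$ are Markov quasi-similar.
\item $X$ and $Y$ have the same eigenvalues, and $\mcc(X)=\mcc(Y)$.
\end{enumerate}
\end{theorem}

When the eigenvalues agree, we write $Y=Z\times L$ with $S(z',l)=(z'+\alpha,\,l+\sigma(z'))$. For $\psi\in\wh L$, we define $\sigma_\psi$ and $H'_\psi\subseteq L^2(Y)$ as for $X$.

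\begin{lemma}
\label{lem:joinings}
Let $\lambda$ be an ergodic joining of $X=Z\times K$ and $Y=Z\times L$. Then $z'-z$ is $\lambda$-almost everywhere equal to a constant $t$. If
\[
\int a(z)\chi(k)\ol{\psi(l)}\dd\lambda\ne0
\]
for some $a\in L^2(Z)$, $\chi\in\wh K$ and $\psi\in\wh L$, then $\rho_\chi\sim\sigma_\psi(\cdot+t)$.
\end{lemma}

\begin{proof}
The function $z'-z$ is invariant, hence constant. Let $h(z):=\E_\lambda\big(\chi(k)\ol{\psi(l)}\mid z\big)$, which is non-zero by assumption. The invariance of $\lambda$ gives
\[
h(z+\alpha)=\rho_\chi(z)\,\ol{\sigma_\psi(z+t)}\,h(z).
\]
Thus $|h|$ is invariant, hence a positive constant, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order_two}]
We already know that (i) implies (ii).

Assume (ii), and let $J\in\mcm(X,Y)$ have dense range. The injective operator $J^*$ maps eigenfunctions to eigenfunctions with the same eigenvalue. By symmetry, $X$ and $Y$ have the same eigenvalues. Let $\psi\in\wh L$, viewed as a function on $Y$. Since $J^*\psi\ne0$, it is not orthogonal to some function $a(z)\chi(k)$ with $a$ bounded. Hence some ergodic component of the joining corresponding to $J$ satisfies the hypothesis of Lemma~\ref{lem:joinings}. Together with Lemma~\ref{lem:cocycles}(ii), this gives $[\sigma_\psi]=[\rho_\chi]$. So $\mcc(Y)\subseteq\mcc(X)$, and (iii) follows by symmetry.

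Assume (iii). There is an isomorphism $\chi\mapsto\psi_\chi$ from $\wh K$ onto $\wh L$ with $[\rho_\chi]=[\sigma_{\psi_\chi}]$. If these groups are trivial, then $X$ and $Y$ are isomorphic, so we assume that they are not. For $t\in Z$, let $\lambda_t$ be the image of the Haar measure of $Z\times K\times L$ under
\[
(z,k,l)\mapsto\big((z,k),(z+t,l)\big).
\]
This is a joining of $X$ and $Y$.

Fix a non-trivial $\chi$, and write $\psi:=\psi_\chi$. By Lemma~\ref{lem:cocycles}(iii), applied to $Y$, there are $t\in Z$ and $h\colon Z\to\Ss$ such that
\[
\rho_\chi(z)\,\ol{\sigma_\psi(z+t)}=h(z+\alpha)/h(z).
\]
The function $\Phi:=\ol{h(z)}\chi(k)\ol{\psi(l)}$ is then invariant modulo $\lambda_t$. It has modulus $1$, and its integral over $k$, or over $l$, vanishes. Consequently $(1+\operatorname{Re}\Phi)\lambda_t$ is a joining. Its Markov operator is given by
\[
(J_\chi f)(z+t,l)=\int_Kf(z,k)\big(1+\operatorname{Re}\Phi(z,k,l)\big)\dd k .
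\]
We have $\chi\ne\ol\chi$ by Lemma~\ref{lem:cocycles}(iv). Therefore $J_\chi$ acts as follows.
\begin{itemize}
\item On $H_1=L^2(Z)$, it is a translation.
\item It maps $a(z)\chi(k)$ to $\frac12a(z'-t)h(z'-t)\psi(l)$. So it maps $H_\chi$ bijectively onto $H'_\psi$, and likewise $H_{\ol\chi}$ bijectively onto $H'_{\ol\psi}$.
\item It vanishes on all the other spaces $H_{\chi'}$.
\end{itemize}
Let $J_0$ be the Markov operator of $\lambda_0$. It is the identity on $L^2(Z)$ and vanishes on the orthogonal complement.

Let $P$ contain exactly one element from each pair $\{\chi,\ol\chi\}$ of non-trivial characters. The set $P$ is countable, so we can choose $\epsilon_\chi>0$ with $\sum_{\chi\in P}\epsilon_\chi=1/3$. Set
\[
J:=\frac23J_0+\sum_{\chi\in P}\epsilon_\chi J_\chi\in\mcm(X,Y).
\]
On $L^2(Z)$, this operator is within $1/3$ of $\frac23I$ in norm, so it is invertible there. For every non-trivial $\chi$, it maps $H_\chi$ bijectively onto $H'_{\psi_\chi}$. Both families of subspaces are orthogonal decompositions, so $J$ is injective with dense range. This proves (i).
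\end{proof}

\subsection{Quasi-affine nilsystems which are not weakly isomorphic}

In the proof above, the translation $t$ is allowed to depend on the character $\chi$. A factor map must use the same translation for all characters, and the following example exploits this difference.

\begin{example}
\label{eg:free}
Let $G=\R^3\times\R^3$ with multiplication
\[
(x,w)(x',w')=\big(x+x',\ w+w'+(x_2x_3',\,x_3x_1',\,x_1x_2')\big),
\]
and let $\Gamma=\Z^3\times\Z^3$. The commutator of $(x,w)$ and $(x',w')$ is $(0,x\times x')$, where $\times$ is the cross product. Fix $\alpha\in\R^3$ such that $1,\alpha_1,\alpha_2,\alpha_3$ are linearly independent over $\Q$. For $s\in\R$, let $X_s$ be the translation by $\tau_s:=(\alpha,s\alpha)$ on $G/\Gamma$.

The group $G$ is connected and the rotation by $\alpha$ on $Z=\R^3/\Z^3$ is ergodic, so each $X_s$ is an ergodic $2$-step nilsystem; see \cite[Chapter 11]{HK}. Put $e(\theta):=e^{2\pi i\theta}$. The eigenvalues of $X_s$ are the numbers $e(\theta)$ with $\theta$ in
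\[
\Lambda:=\Z+\Z\alpha_1+\Z\alpha_2+\Z\alpha_3 .
\]
The characters of $K=\R^3/\Z^3$ are indexed by $n\in\Z^3$. Since $\tau_s=(0,s\alpha)\tau_0$, the corresponding cocycles of $X_s$ are
\[
\rho^{(s)}_n=e(s\,n\cdot\alpha)\,\rho^{(0)}_n .
\]
Hence $\mcc(X_s)$ does not depend on $s$. By Theorem~\ref{thm:order_two}, all the systems $X_s$ are Markov quasi-affine.

Suppose now that $X_{s'}$ is a factor of $X_s$. The graph joining is ergodic. Let $t$ be its constant from Lemma~\ref{lem:joinings}, and let $\tilde t\in\R^3$ be a lift of $t$. For $n\in\Z^3$, the function $e(n\cdot l)$ on $X_{s'}$ lifts to a non-zero function on $X_s$. By Lemma~\ref{lem:joinings} and \eqref{eq:constant}, there is therefore $m\in\Z^3$ with
\[
\rho^{(s)}_m\sim\rho^{(s')}_n(\cdot+t)\sim e\big(-n\cdot(\tilde t\times\alpha)\big)\,\rho^{(s')}_n .
\]
Lemma~\ref{lem:cocycles}(i) forces $m=n$. So the constant $e\big(n\cdot((s'-s)\alpha-\tilde t\times\alpha)\big)$ is a coboundary, that is, an eigenvalue. Taking for $n$ the three basis vectors, we find that
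\[
(s'-s)\alpha-\tilde t\times\alpha\in\Lambda^3 .
\]
The scalar product with $\alpha$ eliminates $\tilde t$, and shows that $s'-s$ lies in the countable group $|\alpha|^{-2}(\alpha\cdot\Lambda^3)$.

Choosing one value of $s$ in each coset of this group, we obtain continuum many ergodic nilsystems on $G/\Gamma$ which are pairwise Markov quasi-affine, and none of which is a factor of another.
\end{example}

\begin{thebibliography}{99}

\bibitem{EFHN} T. Eisner, B. Farkas, M. Haase and R. Nagel, \emph{Operator Theoretic Aspects of Ergodic Theory}, Graduate Texts in Mathematics 272, Springer, 2015.

\bibitem{FL} K. Fr\k{a}czek and M. Lema\'nczyk, A note on quasi-similarity of Koopman operators, \emph{J. London Math. Soc.} 82 (2010), 361--375; arXiv:0903.3109.

\bibitem{Glasner} E. Glasner, \emph{Ergodic Theory via Joinings}, Mathematical Surveys and Monographs 101, American Mathematical Society, 2003.

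\bibitem{GW} C. S. Gordon and E. N. Wilson, Isospectral deformations of compact solvmanifolds, \emph{J. Differential Geom.} 19 (1984), 241--256.

\bibitem{Hoffman} C. Hoffman, A K counterexample machine, \emph{Trans. Amer. Math. Soc.} 351 (1999), 4263--4280.

\bibitem{HK} B. Host and B. Kra, \emph{Nilpotent Structures in Ergodic Theory}, Mathematical Surveys and Monographs 236, American Mathematical Society, 2018.

\bibitem{KLR} J. Kwiatkowski, M. Lema\'nczyk and D. Rudolph, Weak isomorphisms of measure-preserving diffeomorphisms, \emph{Israel J. Math.} 80 (1992), 33--64.

\bibitem{Lem} M. Lema\'nczyk, Weakly isomorphic transformations that are not isomorphic, \emph{Probab. Theory Related Fields} 78 (1988), 491--507.

\bibitem{Polit} S. Polit, \emph{Weakly Isomorphic Maps Need Not Be Isomorphic}, Ph.D. thesis, Stanford University, 1974.

\bibitem{Rudolph} D. J. Rudolph, An example of a measure preserving map with minimal self-joinings, and applications, \emph{J. Analyse Math.} 35 (1979), 97--122.

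\bibitem{Sinai} Ya. G. Sinai, On a weak isomorphism of transformations with invariant measure, \emph{Mat. Sb.} 63 (1964), 23--42.

\bibitem{VdE} P. Van Den Eeckhaut, \emph{Factor-Closure of Pro-Nilsystems via Local Rigidity of Nilsystems}, Master's thesis, University of Bonn, 2026; arXiv:2608.26179.

\bibitem{Vershik} A. M. Vershik, Polymorphisms, Markov processes, and quasi-similarity, \emph{Discrete Contin. Dyn. Syst.} 13 (2005), 1305--1324.

\end{thebibliography}

\end{document}
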